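\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}

\title{A short proof of the convergence rates for\\ data-driven approximations of Koopman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the error bounds of Philipp, Schaller, Boshoff, Peitz, N\"uske and Worthmann for extended dynamic mode decomposition (EDMD). It covers the linear rate along stochastic trajectories, the superlinear rate along deterministic ones, and the exponential rate for independent samples, with constants no larger than the original ones. The two trajectory bounds come down to one telescoping sum and one elementary integral, so that exact variance formulas, the adjoint Koopman operator and quantitative ergodic theorems are not needed. The argument also removes the hypotheses that were imposed to make the empirical mass matrix almost surely invertible.
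\end{abstract}

\section{Introduction}
Extended dynamic mode decomposition (EDMD, \cite{WKR15}) fits a linear model to a nonlinear, possibly stochastic, dynamical system. It does so by estimating the compression of the Koopman operator to the span of finitely many observables. Any guarantee for the fitted model requires a bound on the probability that this estimate, computed from $m$ samples, misses its target by more than $\veps$.

Korda and Mezi\'c \cite{KM18} proved consistency as $m\to\infty$. Bounds for finite $m$ followed in \cite{Mez22} for certain deterministic systems with discrete spectrum, in \cite{ZZ23} for independent samples of ordinary differential equations, and in \cite{NPP23} for stochastic differential equations, where trajectory data required an exponentially stable semigroup. Philipp et al.\ \cite{PSB24} then treated general Markov processes. Their three main theorems bound the failure probability by $O(m^{-1})$ along a trajectory if $1$ is an isolated simple eigenvalue of the Koopman operator, by $O(m^{-\alpha})$ with $\alpha$ up to $2$ for deterministic systems under a spectral condition, and by $O(e^{-cm})$ for independent samples of bounded observables. The proofs pass through exact formulas for the variances of the empirical matrices, similar to those for kernel methods in \cite{PSW24}. Later work includes further bounds for independent samples \cite{LLLK26,FMBB26} and bounds for regularized estimators under uniform geometric ergodicity \cite{KVR26}; see also the survey \cite{MCW26}. We know of no other proof of the two trajectory bounds under the hypotheses of \cite{PSB24}, so we take that paper as the point of comparison.

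This note makes three contributions.
\begin{enumerate}
\item[(1)] It proves all three theorems in about two pages (Appendix~\ref{a:proofs}), using no lemma of \cite{PSB24}. Beyond elementary probability and linear algebra, the only input is the spectral theorem, which is already needed to state the deterministic hypothesis.
\item[(2)] It obtains the invertibility of the empirical mass matrix as part of the conclusion.
\item[(3)] It improves some constants. The deterministic one stays bounded as $\alpha\to1$, and the exponential bound no longer involves the norm of the Koopman operator.
\end{enumerate}

The individual tools are classical. The plan of estimating two matrices and then perturbing is that of \cite{NPP23,PSB24}, and the thresholds in Lemma~\ref{l:red} are those of \cite[Lemma~C.5]{PSB24}. We reach them by the usual forward error argument for linear systems \cite[Section~7.1]{Hig02}. The use of the Poisson equation for sums along a Markov chain goes back to Gordin and Lif\v{s}ic \cite{GL78}, and it appears in Koopman learning in \cite{KVR26}. Chatterjee \cite{Cha23} showed for finite chains that the resolvent norm $R$ below controls the variance of empirical averages; see also \cite{Xu26}. The link between spectral mass near $1$ and power rates in the mean ergodic theorem is Kachurovskii's \cite{Kac96}, with explicit constants in \cite{KS11,KP18} and, for continuous time, in \cite{KPT23}. The vector inequality \eqref{e:hoeffding} and the use of $\cosh$ to prove it are found in Pinelis \cite{Pin94}. We derive it by applying Hoeffding's chord argument \cite{Hoe63} to the squared norm.

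\medskip
\noindent\textbf{Notation}: We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$, and use $\|\cdot\|$ also for the operator norm. The functions of mean zero form the subspace $L^2_0(\mu)$, and $Qf=f-\int f\,d\mu$. The subscript $F$ marks the Frobenius scalar product and norm of matrices.

\section{EDMD: Setting and sampling schemes}\label{s:setting}
Let $\rho$ be a Markov transition kernel on a Polish space $\calX$ and let $\mu$ be a probability measure on $\calX$. Let $(x,y)$ be a random pair with $x\sim\mu$ and, given $x$, $y\sim\rho(x,\cdot)$. We assume that for some $L>0$
\begin{equation}\label{e:L}
\bP(y\in A)=\int\rho(\cdot,A)\,d\mu\le L^2\mu(A)\qquad\text{for all Borel sets }A.
\end{equation}
Taking $A=\calX$ shows that $L\ge1$.

\paragraph{The Koopman operator and its estimator.}
The Koopman operator is $(Kf)(x)=\bE[f(y)\mid x]$. By \eqref{e:L} and Jensen's inequality it acts on $L^2(\mu)$ with $\|K\|\le L$. Fix real functions $\psi_1,\dots,\psi_N$ that are linearly independent in $L^2(\mu)$ and satisfy $\vphi:=\sum_j\psi_j^2\in L^2(\mu)$. With $\Psi=(\psi_1,\dots,\psi_N)^\top$, the mass and stiffness matrices are
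\[
C=\bE\big[\Psi(x)\Psi(x)^\top\big],\qquad C_+=\bE\big[\Psi(x)\Psi(y)^\top\big].
\]
The Gram matrix $C$ is invertible, and $K_\bV=C^{-1}C_+$ represents the compression of $K$ to the span $\bV$ of the $\psi_j$. From $m\ge1$ pairs $(x_k,y_k)$, each distributed as $(x,y)$, EDMD forms
\[
\wh C=\frac1m\sum_{k=0}^{m-1}\Psi(x_k)\Psi(x_k)^\top,\qquad
\wh C_+=\frac1m\sum_{k=0}^{m-1}\Psi(x_k)\Psi(y_k)^\top,\qquad
\wh K_m=\wh C^{-1}\wh C_+ .
\]
We count a singular $\wh C$ as a failure, and so define the error by
\[
e_m:=\|K_\bV-\wh K_m\|_F\quad\text{if $\wh C$ is invertible},\qquad e_m:=\infty\quad\text{otherwise}.
\]
The pairs are drawn in one of two ways.

\paragraph{(S1) Ergodic sampling.}
The measure $\mu$ is invariant, so we take $L=1$. The sequence $(x_k)$ is the Markov chain with kernel $\rho$ and $x_0\sim\mu$, and $y_k=x_{k+1}$. By invariance, $K$ restricts to an operator $K_0$ on $L^2_0(\mu)$. Ergodicity of $\mu$ is not needed as a separate assumption.

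\paragraph{(S2) I.i.d.\ sampling.}
The pairs $(x_k,y_k)$ are independent.

\medskip
In both cases, $\wh C-C$ and $\wh C_+-C_+$ are the sample means of the centered matrices
\[
H(x,y)=\Psi(x)\Psi(x)^\top-C,\qquad H_+(x,y)=\Psi(x)\Psi(y)^\top-C_+ .
\]
Since $\|\Psi(x)\Psi(y)^\top\|_F^2=\vphi(x)\vphi(y)$, their second moments are finite and equal
\[
V_0:=\bE\|H\|_F^2=\|\vphi\|^2-\|C\|_F^2,\qquad
V_+:=\bE\|H_+\|_F^2=\langle K\vphi,\vphi\rangle-\|C_+\|_F^2 .
\]
All three theorems of \cite{PSB24} involve $\|C_+\|_F^{-2}$, so we assume $C_+\ne0$. For a given $\veps>0$ we write
\[
a=\|C^{-1}\|_F,\qquad b=\|C_+\|_F,\qquad \sigma=2ab+\veps,\qquad \Gamma=\sigma^2\big(b^{-2}V_++a^2V_0\big).
\]

\section{The error bounds and what their proof requires}\label{s:overview}
We first record the result to be proved, with its original constants. For trajectory data it assumes one of two spectral conditions.

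\medskip\noindent
\textbf{Condition (G).} The operator $I-K_0$ has a bounded inverse. We put $R=\|(I-K_0)^{-1}\|$. Since $K=1\oplus K_0$, this says that $1$ is an isolated, algebraically simple eigenvalue of $K$.

\medskip
For the second condition, let $y=T(x)$ for a measure-preserving map $T$ such that $Kf=f\circ T$ is unitary. The entries of $H(x,T(x))$ and $H_+(x,T(x))$, as functions of $x$, form the set
\[
\calF=\{Q(\psi_i\psi_j),\ Q(\psi_i\cdot K\psi_j):1\le i,j\le N\}.
\]
We parametrize the unit circle by $e^{2\pi it}$, $t\in(-\frac12,\frac12]$. The spectral measure $\mu_f$ of $f$ has total mass $\|f\|^2$, and for every polynomial $p$ the spectral theorem gives
\begin{equation}\label{e:spectral}
\|p(K)f\|^2=\int|p(e^{2\pi it})|^2\,d\mu_f(t).
\end{equation}

\noindent
\textbf{Condition (D).} The system is deterministic as just described, and there are $\alpha\in(0,2)$, $\kappa\ge0$ and $\theta\in(0,\frac12)$ such that, with $S_\gamma=[-\gamma,\gamma]$,
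\[
\mu_f(S_\gamma)\le\kappa\,\mu_f(S_\theta)\,\gamma^\alpha\qquad\text{for all }f\in\calF\text{ and }\gamma\in(0,\theta].
\]

\begin{thm}[{\cite[Theorems 4.2, 4.5 and 4.8]{PSB24}}]\label{t:main}
Let $\Lambda=\sigma^2\big[(Lb^{-2}+a^2)\|\vphi\|^2-2\big]$ and $M=8b^{-2}(1+a^2b^2)^2\max\{V_0,V_+\}$.
\begin{enumerate}
\item[\rm(a)] Under {\rm(S1)} and {\rm(G)}, we have $\bP(e_m>\veps)\le(1+4R)\Lambda/(m\veps^2)$.
\item[\rm(b)] Under {\rm(S1)} and {\rm(D)}, we have for $\veps\in(0,2)$
\[
\bP(e_m>\veps)\le\max\Big\{\frac2{1-\cos\theta},\ \kappa c_\alpha\Big\}\frac{M}{m^\alpha\veps^2},
\]
where $c_\alpha$ equals $\frac{4-3\alpha}{1-\alpha}$, $3$ and $\frac3{(\alpha-1)(2-\alpha)}$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$, respectively. If $\kappa=0$, the probability is at most $M/\big((1-\cos\theta)m^2\veps^2\big)$.
\item[\rm(c)] Under {\rm(S2)}, we have $\bP(e_m>\veps)\le\Lambda/(m\veps^2)$. If moreover $\vphi\in L^\infty(\mu)$ and $\tau=\sigma\|\vphi\|_\infty$, then
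\[
\bP(e_m>\veps)\le2\exp\Big(-\frac{m\veps^2b^2}{2(1+L)^2\tau^2}\Big)+2\exp\Big(-\frac{m\veps^2}{8a^2\tau^2}\Big).
\]
\end{enumerate}
\end{thm}

Part (b) includes the extension to $\alpha\le1$ from \cite[Appendix~A.2]{PSB24}.

The original proof first computes the variances of $\wh C$ and $\wh C_+$ exactly, in terms of $K$ and $K^*$, and then has to estimate the resulting expressions. We work with the sampled sequence itself. Under (G), its covariances telescope, and the Cauchy--Schwarz inequality bounds what is left without any reference to $K^*$. Under (D), its mean is an ergodic average by definition, and one integral over level sets bounds it for all $\alpha$ at once. Table~\ref{tab:comp} lists what is replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{.2\textwidth}p{.48\textwidth}p{.24\textwidth}@{}}
\toprule
Step & Proof in \cite{PSB24} & Proof here\\
\midrule
From $\wh C,\wh C_+$ to $\wh K_m$ & Perturbation of $\wh C^{-1}$ (Lemma C.5) and almost sure invertibility (Lemmas C.3, C.4) & The identity \eqref{e:identity}\\[3pt]
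Stochastic trajectory & Exact variances (Theorem 4.1), bounds for them (Proposition A.1), and the adjoint on $L^1$ with two approximation lemmas (Appendix B.2) & The telescoping sum \eqref{e:telescope}\\[3pt]
Deterministic trajectory & Theorem 4.1, its conversion through the Fej\'er kernel (Theorem 4.4), and a rate theorem quoted from \cite{KP18} & The integral \eqref{e:layer}\\[3pt]
Independent samples & Inequality quoted from \cite{Pin94} & Same inequality, proved by the convexity step \eqref{e:chord}\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:comp}
\end{table}

\section{Convergence rates for EDMD}\label{s:rates}
The proof has two steps. A lemma reduces the EDMD error to sample means, and each sampling scheme then supplies an estimate for these means. The resulting Theorems \ref{t:gap}, \ref{t:det} and \ref{t:iid} imply the three parts of Theorem~\ref{t:main}, as we check in Appendix~\ref{a:const}.

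Throughout, $h$ denotes one of the $2N^2$ scalar entries of $H$ and $H_+$, and
\[
h_k=h(x_k,y_k),\qquad \bar h=\frac1m\sum_{k=0}^{m-1}h_k .
\]
The $h_k$ are identically distributed, centered and square integrable.

\begin{lem}[Reduction]\label{l:red}
Let $\delta=\veps/\sigma$.
\begin{enumerate}
\item[\rm(i)] If $\|\wh C_+-C_+\|_F\le b\delta$ and $\|\wh C-C\|_F\le\delta/a$, then $e_m\le\veps$.
\item[\rm(ii)] If $\bE[\bar h^2]\le r\,\bE[h_0^2]$ for every entry $h$, then $\bP(e_m>\veps)\le r\,\Gamma/\veps^2$.
\end{enumerate}
\end{lem}

\paragraph{Case (S1): Stochastic systems. Linear rate.}
Here the Poisson equation shows that one may take $r=(1+4R)/m$.

\begin{thm}\label{t:gap}
Under {\rm(S1)} and {\rm(G)}, for all $\veps>0$,
\[
\bP(e_m>\veps)\le\frac{(1+4R)\,\Gamma}{m\veps^2}.
\]
\end{thm}

In particular, $m\ge(1+4R)\Gamma/(\eta\veps^2)$ samples give $e_m\le\veps$ with probability at least $1-\eta$.

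\paragraph{Case (S1): Deterministic systems. Superlinear rate.}
The two terms in the next bound come from the frequencies outside and inside $S_\theta$.

\begin{thm}\label{t:det}
Under {\rm(S1)} and {\rm(D)}, for all $\veps>0$,
\[
\bP(e_m>\veps)\le\frac{r_m\Gamma}{\veps^2},\qquad
r_m:=\max\Big\{\frac1{(2m\theta)^2},\ \frac{2\kappa}{(2-\alpha)(2m)^\alpha}\Big\}.
\]
\end{thm}

\begin{rem}
To make $\wh C$ almost surely invertible, \cite{PSB24} assumes in case (S1) that $\rho(x,\Psi^{-1}(U))=0$ whenever $U\subset\R^N$ is a linear hyperplane containing $\Psi(x)$. No deterministic system satisfies this when $N\ge3$, because some hyperplane contains both $\Psi(x)$ and $\Psi(T(x))$. Theorem~\ref{t:det} needs no such assumption and applies to every $N$.
\end{rem}

\paragraph{Case (S2): I.i.d.\ sampling. Exponential rate.}
Independence gives $r=1/m$. For bounded observables, part (i) of the lemma gives more.

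\begin{thm}\label{t:iid}
Under {\rm(S2)}, for all $\veps>0$, we have $\bP(e_m>\veps)\le\Gamma/(m\veps^2)$. If $\vphi\in L^\infty(\mu)$ and $\tau=\sigma\|\vphi\|_\infty$, then
\[
\bP(e_m>\veps)\le2\exp\Big(-\frac{m\veps^2b^2}{8\tau^2}\Big)+2\exp\Big(-\frac{m\veps^2}{8a^2\tau^2}\Big).
\]
\end{thm}

\begin{rem}
Like the original constant $\Lambda$, the constant $\Gamma$ depends on $\veps$ and stays bounded as $\veps\to0$. The dependence cannot be dropped for large $\veps$. Take the stationary chain $x_{k+1}=\frac12x_k+\xi_k$ with standard Gaussian noise, which satisfies (G), and let $N=m=1$ and $\psi_1(x)=x$. Then $e_1=|\xi_0/x_0|$, whose tail is of order $1/\veps$.
\end{rem}

\section{Conclusion}
The linear, superlinear and exponential bounds of \cite{PSB24} follow from one matrix identity and one short estimate for each kind of data. No hypothesis is added and no constant grows, while the invertibility assumptions disappear. Exact variance formulas remain useful when one wants the actual size of the sampling error, and Appendix~\ref{a:var} recovers them in a few lines.

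\appendix
\section{Proofs of the error bounds}\label{a:proofs}

\subsection{Proof of Lemma~\ref{l:red}}
(i) Since $\|C^{-1}(\wh C-C)\|_F\le\delta<1$, the matrix $\wh C=C\big(I+C^{-1}(\wh C-C)\big)$ is invertible. Subtracting $CK_\bV=C_+$ from $\wh C\wh K_m=\wh C_+$ gives
\begin{equation}\label{e:identity}
\wh K_m-K_\bV=C^{-1}(\wh C_+-C_+)-C^{-1}(\wh C-C)\wh K_m .
\end{equation}
As $\|\wh K_m\|_F\le ab+e_m$, it follows that $e_m\le\delta(2ab+e_m)$. Because $1-\delta=2ab/\sigma$, this means $e_m\le\sigma\delta=\veps$.

(ii) Summing over the entries gives $\bE\|\wh C_+-C_+\|_F^2\le rV_+$ and $\bE\|\wh C-C\|_F^2\le rV_0$. By Markov's inequality, the probability that one of the two conditions in (i) fails is at most $r(b^{-2}V_++a^2V_0)/\delta^2=r\,\Gamma/\veps^2$. \qed

\subsection{Proof of Theorem~\ref{t:gap}}\label{a:gap}
Fix an entry $h$ and put $v=\bE[h_0^2]$. The function $g(x)=\bE[h(x,y)\mid x]$ lies in $L^2_0(\mu)$ and satisfies $\|g\|\le\sqrt v$. By (G), the Poisson equation $u-Ku=g$ has a solution with $\|u\|\le R\sqrt v$.

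By the Markov property, $h_\ell$ and $u(x_\ell)-u(x_{\ell+1})$ have the same conditional expectation given $x_0,\dots,x_\ell$, namely $g(x_\ell)$. For $k<\ell$, the variable $h_k$ is a function of $x_0,\dots,x_\ell$. Hence, for $0\le k\le m-1$,
\begin{equation}\label{e:telescope}
\sum_{\ell=k+1}^{m-1}\bE[h_kh_\ell]
=\sum_{\ell=k+1}^{m-1}\bE\big[h_k\big(u(x_\ell)-u(x_{\ell+1})\big)\big]
=\bE\big[h_k\big(u(x_{k+1})-u(x_m)\big)\big]\le2Rv .
\end{equation}
The last step is the Cauchy--Schwarz inequality, together with $x_{k+1},x_m\sim\mu$. Therefore
\[
m^2\,\bE[\bar h^2]=mv+2\sum_{0\le k<\ell<m}\bE[h_kh_\ell]\le m(1+4R)v,
\]
and Lemma~\ref{l:red}(ii) applies with $r=(1+4R)/m$. \qed

\subsection{Proof of Theorem~\ref{t:det}}
Fix an entry $h$ and let $f(x)=h(x,T(x))$. Then $f\in\calF$ and $h_k=(K^kf)(x_0)$. For $|t|\le\frac12$, the geometric sum $\sum_{k=0}^{m-1}e^{2\pi ikt}$ has modulus at most $m$, and also at most $1/|\sin\pi t|\le1/(2|t|)$. So \eqref{e:spectral} gives
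\begin{equation}\label{e:mean}
\bE[\bar h^2]=\Big\|\frac1m\sum_{k=0}^{m-1}K^kf\Big\|^2\le\int w\,d\mu_f,\qquad w(t):=\min\{1,(2mt)^{-2}\},
\end{equation}
with $w(0)=1$. Outside $S_\theta$ we have $w\le(2m\theta)^{-2}\le r_m$. For $0<s<1$, the set $S_\theta\cap\{w>s\}$ lies in $S_\gamma$ with $\gamma=\min\{\theta,(2m\sqrt s)^{-1}\}$. By Fubini's theorem and (D),
\begin{equation}\label{e:layer}
\int_{S_\theta}w\,d\mu_f=\int_0^1\mu_f\big(S_\theta\cap\{w>s\}\big)\,ds
\le\frac{\kappa\,\mu_f(S_\theta)}{(2m)^\alpha}\int_0^1s^{-\alpha/2}\,ds\le r_m\,\mu_f(S_\theta).
\end{equation}
Adding the two parts yields $\bE[\bar h^2]\le r_m\|f\|^2=r_m\bE[h_0^2]$, and Lemma~\ref{l:red}(ii) applies. \qed

\subsection{Proof of Theorem~\ref{t:iid}}
The $h_k$ are independent and centered, so $\bE[\bar h^2]=\bE[h_0^2]/m$. Lemma~\ref{l:red}(ii) gives the first bound.

For the second, we show that independent centered random matrices $Z_k$ with $\|Z_k\|_F\le1$ satisfy
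\begin{equation}\label{e:hoeffding}
\bP\Big(\Big\|\sum_{k=0}^{m-1}Z_k\Big\|_F>m\la\Big)\le2e^{-m\la^2/2},\qquad\la>0.
\end{equation}
Fix a matrix $W$ of norm $d=\|W\|_F$. We can write $\langle W,Z_k\rangle_F=\xi d$ with $|\xi|\le1$ and $\bE\xi=0$, taking $\xi=0$ if $d=0$. Then
\[
\|W+Z_k\|_F^2\le d^2+2\xi d+1=\tfrac{1+\xi}2(d+1)^2+\tfrac{1-\xi}2(d-1)^2 .
\]
The function $s\mapsto\cosh(\la\sqrt s)$ is increasing and convex on $[0,\infty)$, since its power series has positive coefficients. Applying it and taking expectations gives
\begin{equation}\label{e:chord}
\bE\cosh\big(\la\|W+Z_k\|_F\big)\le\tfrac12\cosh(\la d+\la)+\tfrac12\cosh(\la d-\la)=\cosh(\la d)\cosh\la .
\end{equation}
By independence and induction, $\bE\cosh(\la\|\sum_kZ_k\|_F)\le(\cosh\la)^m\le e^{m\la^2/2}$. Markov's inequality and $\cosh(m\la^2)\ge\frac12e^{m\la^2}$ now prove \eqref{e:hoeffding}.

Let $B=\|\vphi\|_\infty$. Almost surely $\vphi(x)\le B$ and, by \eqref{e:L}, $\vphi(y)\le B$. Thus $\Psi(x)\Psi(x)^\top$, $\Psi(x)\Psi(y)^\top$ and their expectations have norm at most $B$, so $\|H\|_F\le2B$ and $\|H_+\|_F\le2B$. Apply \eqref{e:hoeffding} to $H_+(x_k,y_k)/(2B)$ with $\la=b\veps/(2\tau)$, and to $H(x_k,y_k)/(2B)$ with $\la=\veps/(2a\tau)$. This bounds the failure probabilities of the two conditions in Lemma~\ref{l:red}(i) by the two terms in the theorem. \qed

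\subsection{Proof of Theorem~\ref{t:main}}\label{a:const}
It remains to compare constants. We have $V_+\le L\|\vphi\|^2-b^2$. Since $a\|C\|_F\ge1$, we also have $a^2V_0\le a^2\|\vphi\|^2-1$. Hence $\Gamma\le\Lambda$. Together with $8\le2(1+L)^2$, this shows that Theorems~\ref{t:gap} and~\ref{t:iid} imply (a) and (c).

For $\veps<2$ we have $\sigma^2\le4(1+ab)^2\le8(1+a^2b^2)$, and therefore $\Gamma\le M$. Moreover,
\[
\frac1{(2\theta)^2}\le\frac1{1-\cos\theta}\qquad\text{and}\qquad\frac{2^{1-\alpha}}{2-\alpha}\le c_\alpha .
\]
The first inequality follows from $1-\cos\theta\le\theta^2/2$. In the second, the left side is at most $2$ for $\alpha\le1$ and at most $1/(2-\alpha)$ for $\alpha>1$. As $m^{-2}\le m^{-\alpha}$, Theorem~\ref{t:det} implies both statements in (b). \qed

\section{The variance representations}\label{a:var}
Nothing above depends on this appendix. We include it so that the exact formulas \cite[Theorems 4.1 and 4.4]{PSB24} are covered as well. The deterministic formulas are the equality in \eqref{e:mean}, summed over the entries of $H_+$ and of $H$.

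For the general formulas, assume (S1), fix an entry $h$, let $g$ be as in Appendix~\ref{a:gap}, and define $g^*\in L_0^2(\mu)$ by $g^*(x_1)=\bE[h_0\mid x_1]$. For $k\ge1$ the Markov property gives $\bE[h_k\mid x_0,x_1]=(K_0^{k-1}g)(x_1)$, so $\bE[h_0h_k]=\langle K_0^{k-1}g,g^*\rangle$. By stationarity,
\[
m\,\bE[\bar h^2]=\bE[h_0^2]+\langle p_m(K_0)g,g^*\rangle,\qquad p_m(z):=2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)z^{k-1}.
\]
The identity $\bE[f_1(x_0)f_2(x_1)]=\langle f_1,Kf_2\rangle$ on $L^2(\mu)$ shows that $\bE[f_1(x_0)\mid x_1]=(K^*f_1)(x_1)$. For the $(i,j)$ entry of $H_+$ we therefore have $g=Q(\psi_iK\psi_j)$ and $g^*=Q(\psi_jK^*\psi_i)$. For that of $H$ we have $g=Q(\psi_i\psi_j)$ and $g^*=K^*g$. Summation gives
\begin{align*}
m\,\bE\|\wh C_+-C_+\|_F^2&=V_++\sum_{i,j=1}^N\big\langle p_m(K_0)Q(\psi_iK\psi_j),\,Q(\psi_jK^*\psi_i)\big\rangle,\\
m\,\bE\|\wh C-C\|_F^2&=V_0+\sum_{i,j=1}^N\big\langle K_0p_m(K_0)Q(\psi_i\psi_j),\,Q(\psi_i\psi_j)\big\rangle .
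\end{align*}

\end{document}
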